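# The Lie quotient determines a definably compact group up to equivariant definable homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a definably compact group in an o-minimal expansion of a real closed field. We prove that the Lie group $G/G^{00}$ determines $G$ up to definable $C^r$-diffeomorphism, for every finite $r$. This settles the case left open by Baro and Berarducci, in which the centre has dimension four. Moreover, every isomorphism of Lie quotients is uniformly approximated by definable homeomorphisms that are two-sided equivariant under $[G^0,G^0]$ and any prescribed finite subgroup. The main tool is a Lyapunov convexity theorem for definable paths. It also proves, over fields, the Eleftheriou–Peterzil conjecture that connected, definably generated abelian groups cover definable groups.

## 1. Introduction

Throughout, $M$ is a sufficiently saturated o-minimal expansion of a real closed field. For definable and locally definable objects, "connected" means definably connected. For definably compact groups $G,G'$, we write $\tau,\tau'$ for the projections onto the compact Lie groups $G/G^{00}$ and $G'/G'^{00}$.

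### Previous results

- Berarducci and Mamino [BM, Theorem 10.7] proved that, for connected $G$ and $G'$, an isomorphism of Lie quotients yields a definable *homotopy equivalence* $G\to G'$. It can be made equivariant under $\Gamma[G,G]$, for a finite *central* subgroup $\Gamma$. Baro [Ba] independently obtained the homotopy equivalence.
- Achille and Berarducci [AB] extended the local comparison of fundamental groups in [BM] to all homotopy groups.
- Mamino [Ma] reduced the homeomorphism problem to abelian groups. Baro and Berarducci [BB] proved that a connected, definably compact abelian group is definably homeomorphic to a standard torus if its dimension is not $4$, or if it is semialgebraic.

Thus the best previous result I know is that $G/G^{00}$ determines a connected $G$ up to definable homeomorphism when $\dim Z(G)\ne4$ or $G$ is semialgebraic. The restriction comes from the use of the classification of PL homotopy tori. That result asserts neither smoothness nor equivariance.

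### New results

**Theorem A.** *Let $G,G'$ be definably compact groups, not necessarily connected, and let $\psi:G/G^{00}\to G'/G'^{00}$ be a Lie isomorphism. Let $\Gamma$ be any finite subgroup of $G$, and let $\Omega$ be a neighbourhood of $1$ in $G'/G'^{00}$. There is a definable homeomorphism $f:G\to G'$ such that, for all $x\in G$ and $h\in\Gamma[G^0,G^0]$:*

1. *$f(hx)=f(h)f(x)$ and $f(xh)=f(x)f(h)$;*
2. *$\tau'f(h)=\psi\tau(h)$;*
3. *$\tau'f(x)\in\Omega\cdot\psi\tau(x)$.*

*If $G$ is connected, or more generally if $\Gamma$ centralizes $Z(G^0)^0$, then $f$ can be chosen to be a $C^r$-diffeomorphism, for any prescribed finite $r$.*

When $\Gamma$ acts nontrivially on $Z(G^0)^0$, we obtain only a homeomorphism. Section 7 shows that (3) cannot be improved to an equality.

Taking $\Gamma=1$ gives the following.

**Corollary.** *Every definably compact group $G$ is definably $C^r$-diffeomorphic to $K(M)$, where $K=G/G^{00}$ is viewed as a real algebraic group. In particular, for every $n$, including $n=4$, a connected, definably compact abelian group of dimension $n$ is definably $C^r$-diffeomorphic to $SO_2(M)^n$.*

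The corollary descends to non-saturated models by quantifying over parameters. We also prove:

**Theorem B.** *Every connected, definably generated abelian group in $M$ covers a definable group. Every connected, locally definable abelian group in $M$ is divisible.*

The first assertion is the conjecture of Eleftheriou and Peterzil [EP], for expansions of fields. It was known under a convexity hypothesis [BEM], and for subgroups of certain groups, including semialgebraic groups in suitable structures [BEP]. The second assertion is [BEM, Conjecture 1.2].

### Sources of the ideas

Section 3 adapts Lyapunov's convexity theorem, using the needle variations of control theory. Section 4 uses a curved version of de Bruijn's multigrid map. Its sign-selection step is a simple instance of the strong Erdős–Hajnal phenomenon [CS]. Passing to finite covers by multiplication was used in [BB]. The final gluing follows [BM].

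## 2. Preliminaries

We use standard o-minimal geometry [vdD]. For locally definable groups and their covers, see [BEM, §§2–3]. Pillay's construction [Pi1] gives such groups a canonical $C^r$ structure for each finite $r\ge1$. Locally definable homomorphisms are $C^r$. Locally definable subgroups carry the induced topology, and those of full dimension are open.

In an abelian group $U$ we identify all tangent spaces with the Lie algebra $\mathfrak u$ by translation. The derivative of a sum is then the sum of the derivatives. We write $\Sigma_mX$ for the $m$-fold sum $X+\dots+X$, and $mX=\{mx:x\in X\}$. A *path* is a continuous definable map on a closed bounded interval of $M$.

Fix an embedding $\mathbb R\subset M$. Let $\mathcal O$ be the convex hull of $\mathbb Z$, and let $\operatorname{st}:\mathcal O\to\mathbb R$ be the standard part map. By saturation, a small cover of a definable set by definable sets has a finite subcover.

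By a *definable torus* we mean any connected, definably compact abelian group. A *toral cover* is the universal cover of a definable torus. For example, $\mathcal O^n$ is a toral cover.

**Fact 2.1** ([EO], [EE], [BM, §7], [EP]). *Let $U$ be the universal cover of an $n$-dimensional definable torus $A$, with kernel $L$. Then $L\cong\mathbb Z^n$, and $U$ is divisible and torsion-free. There is a surjective homomorphism*
$$\rho:U\to V=L\otimes\mathbb R$$
*with open kernel, which is the identity on $L$ and induces a Lie isomorphism $A/A^{00}\cong V/L$. A subset of $U$ lies in a definable subset of $U$ if and only if its image in $V$ is bounded.*

A homomorphism $U\to\mathbb R^k$ that is bounded on definable sets kills $\ker\rho$, because $\mathbb R^k$ has no nonzero bounded subgroup. The induced additive map on $V$ is bounded on balls, hence linear. In particular, locally definable homomorphisms of toral covers induce linear maps of the associated real vector spaces.

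We identify a homomorphism $\theta:\mathbb Z^n\to U$ with the tuple $(\theta e_i)\in U^n$, and extend it uniquely to $\mathbb Q^n$. Let $\theta_{\mathbb R}:\mathbb R^n\to V$ be the linear extension of $\rho\theta$. Call $\theta$ a *lattice* if $\theta_{\mathbb R}$ is an isomorphism. By Fact 2.1, $U/\theta\mathbb Z^n$ is then a definable torus with universal cover $U$.

**Fact 2.2** ([BEM, Theorem 5.6]). *A connected, definably generated abelian group $U$ covers a definable group if and only if, for every definable $X\subseteq U$, there is a definable $Y\subseteq U$ with $\Sigma_mX\subseteq mY$ for all $m\ge1$.*

**Lemma 2.3.** *Let $U,U'$ be $n$-dimensional toral covers and $\theta$ a lattice in $U$. Let $\eta:\mathbb Z^n\to U'$ be a homomorphism whose image lies in the image of a lattice. Suppose $F:U\to U'$ is locally definable and $C^r$, has everywhere invertible derivative, and satisfies $F(x+\theta\lambda)=F(x)+\eta\lambda$ for $\lambda\in\mathbb Z^n$. Then $F$ is a diffeomorphism and $\eta$ is injective.*

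*Proof.* The map $F$ induces a local diffeomorphism between definable tori. By definable compactness and connectedness, this is a finite definable covering. Its lift $F$ to the universal covers is therefore a diffeomorphism. Injectivity of $F$ implies that of $\eta$. ∎

An *arc* is a path that extends to a definable $C^r$ map on an open interval.

**Lemma 2.4.** *Let $\delta:[0,1]\to U$ be a path in a toral cover, with $\delta(0)=0$, which is an arc on each interval $[j/m,(j+1)/m]$. There is a locally definable $C^r$ map $c:\mathcal O\to U$ such that $c(0)=0$, $c(u+1)=c(u)+\delta(1)$, and every $c'(u)$ is a convex combination of values of $\delta'$.*

*Proof.* Extend $\delta$ to $\mathcal O$ by $\delta(u+1)=\delta(u)+\delta(1)$. Choose a $1$-periodic, piecewise polynomial $C^r$ function $\beta\ge0$ that vanishes near the integers and satisfies $\beta(u)+\beta(u+\frac12)=2$. Its primitive $\sigma$ with $\sigma(0)=0$ satisfies $\sigma(u+1)=\sigma(u)+1$.

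The map $\hat\delta(u)=\delta(\sigma(mu)/m)$ is $C^r$, because it is constant near the corners. Put
$$c(u)=\tfrac12\Big(\hat\delta(u)+\hat\delta\big(u+\tfrac1{2m}\big)-\hat\delta\big(\tfrac1{2m}\big)\Big).$$
The weights in $c'(u)$ are $\frac12\beta(mu)$ and $\frac12\beta(mu+\frac12)$, which sum to $1$. ∎

## 3. Lyapunov convexity and Theorem B

Let $\gamma:J\to U$ be a path in a locally definable abelian group of dimension $n$. If $h$ is an integer-valued step function on $J$, equal to $h_i$ on $(t_{i-1},t_i)$, put
$$\int h\,d\gamma=\sum_i h_i\big(\gamma(t_i)-\gamma(t_{i-1})\big).$$

**Proposition 3.1.** *There is $\kappa\in\mathbb N$ with the following property. For every $m\ge1$ and every step function $h:J\to\{0,1,\dots,m\}$, there is a step function $h^*:J\to\{0,m\}$ with at most $\kappa$ steps and $\int h^*d\gamma=\int h\,d\gamma$. One $\kappa$ works for all paths in a definable family.*

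*Proof.* Subdivide $J$ so that $\gamma$ is $C^1$ inside each piece. Consider the functions $\lambda\circ\gamma'+P$, where $\lambda\in\mathfrak u^*$ and $P$ is a polynomial of degree at most $n$. Let $N(t)$ be the vector space of pairs $(\lambda,P)$ for which this function vanishes near $t$.

Subdivide again so that $\dim N(t)$ is constant inside each piece. Since $N(t)\subseteq N(t')$ for $t'$ near $t$, the space $N(t)$ is locally constant there, hence constant. By uniform finiteness there is $k$ such that, inside each piece,

$$\text{each }\lambda\circ\gamma'+P\text{ vanishes identically or has fewer than }k\text{ zeros.}\tag{3.1}$$

Both $k$ and the number of pieces are bounded in definable families. So we may assume that $J$ is a single piece, and show that $k$ steps suffice.

The functions $\lambda\circ\gamma'$ form a space of dimension at most $n$. Choose a polynomial $\varphi$ such that $\varphi'$ has degree at most $n$ and is not in this space.

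*Claim.* Given distinct interior points $s_1,\dots,s_k$ and nonzero integers $a_i$, there are arbitrarily small $u\in M^k$ with
$$\sum_i a_i\big(\gamma(s_i+u_i)-\gamma(s_i)\big)=0,\qquad \sum_i a_i\big(\varphi(s_i+u_i)-\varphi(s_i)\big)<0.$$

By (3.1), the values of $\gamma'$ at any $k$ distinct interior points span the same space as all its values. So the first sum has constant rank as a function of $u$ near $0$. Its zero set is therefore a $C^1$ manifold, with tangent space
$$T=\Big\{v:\sum a_iv_i\gamma'(s_i)=0\Big\}$$
at $0$. If the differential of the second sum vanished on $T$, there would be $\lambda$ with $\varphi'(s_i)=\lambda\gamma'(s_i)$ for all $i$. This contradicts (3.1) and the choice of $\varphi$. The claim follows.

Call a step function $g:J\to\{0,\dots,m\}$ a *competitor* if $\int g\,d\gamma=\int h\,d\gamma$, and call $\int g\,d\varphi$ its *cost*. Competitors with at most $l$ steps are parametrized by closed definable subsets of finitely many closed simplices. So for all large $l$ one of them has least cost.

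Such a minimizer has fewer than $k$ jumps. Otherwise the claim would let us move $k$ jumps and lower the cost. Hence the minimum is independent of $l$ for large $l$, and some competitor $h^*$ with at most $k$ steps has least cost among all competitors.

Suppose $0<h^*<m$ on an open interval. Choose $s_1,\dots,s_k$ in that interval and apply the claim with all $a_i=1$. Add $\operatorname{sign}(u_i)$ to $h^*$ between $s_i$ and $s_i+u_i$. This gives a cheaper competitor, a contradiction. ∎

Let $\mathcal Z(\gamma)$ be the set of integrals of $\{0,1\}$-valued step functions. For a finite family $\boldsymbol\gamma=(\gamma_j)$ of paths, put
$$\mathcal Z(\boldsymbol\gamma)=\sum_j\mathcal Z(\gamma_j),\qquad \mathcal C(\boldsymbol\gamma)=\mathcal Z(\boldsymbol\gamma)-\mathcal Z(\boldsymbol\gamma).$$
Let $\langle\boldsymbol\gamma\rangle$ be the subgroup generated by the increments $\gamma_j(t)-\gamma_j(s)$.

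By Proposition 3.1, $\mathcal Z(\gamma)$ is the image of the simplex $t_1\le\dots\le t_{2\kappa}$ under the map $\sum_i(\gamma(t_{2i})-\gamma(t_{2i-1}))$. Thus $\mathcal Z$ and $\mathcal C$ are definable, definably compact and connected, and they contain $0$. The proposition also gives
$$\Sigma_m\mathcal Z=m\mathcal Z,\qquad \Sigma_m\mathcal C=m\mathcal C,\qquad \langle\boldsymbol\gamma\rangle=\bigcup_m m\mathcal C.\tag{3.2}$$

**Corollary 3.2.** *The group $\langle\boldsymbol\gamma\rangle$ covers a definable torus. If it is torsion-free, it is a toral cover.*

*Proof.* A definable subset $X$ lies in some $q\mathcal C$, and then $\Sigma_mX\subseteq m(q\mathcal C)$. By Fact 2.2, $\langle\boldsymbol\gamma\rangle$ covers a definable group $A$. This group is the image of some $m\mathcal C$, so it is a definable torus. Thus $\langle\boldsymbol\gamma\rangle=\widetilde A/\Lambda$ with $\Lambda$ finitely generated. If $\Lambda\ne0$, then $\frac12\Lambda/\Lambda$ is a nonzero torsion subgroup. ∎

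For paths in a toral cover, let $V(\boldsymbol\gamma)\subseteq V$ be the real span of $\rho\langle\boldsymbol\gamma\rangle$.

**Lemma 3.3.** *Let $U$ be a toral cover and suppose $V(\boldsymbol\gamma)=V$. Then $\langle\boldsymbol\gamma\rangle=U$, and $\mathcal C(\boldsymbol\gamma)$ contains the full $\rho$-preimage of a ball around $0$.*

*Proof.* By Corollary 3.2, $U'=\langle\boldsymbol\gamma\rangle$ is a toral cover. The induced map $V'\to V$ is onto, and $\dim V'=\dim U'\le\dim V$. So it is an isomorphism, and a lattice $\theta$ in $U'$ is also a lattice in $U$. Now $U'/\theta\mathbb Z^n$ is a definable subgroup of full dimension in the connected group $U/\theta\mathbb Z^n$. Hence $U'=U$.

The preimage of the unit ball lies in a definable set, hence in some $m\mathcal C$. Divide by $m$. ∎

**Proof of Theorem B.** Let $U$ be connected, abelian and locally definable, of dimension $n$. Join $0$ to $x$ by a path $\gamma_x$. Then $x\in\mathcal Z(\gamma_x)\subseteq m\mathcal Z(\gamma_x)$ for every $m$, which proves divisibility.

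We now verify the condition in Fact 2.2 for a nonempty definable $X\subseteq U$. By saturation and definable choice, the paths $\gamma_x$, $x\in X$, can be taken to form a definable family. By the uniformity in Proposition 3.1, the set $Y_0=\bigcup_{x\in X}\mathcal C(\gamma_x)$ is definable. We show that $Y=\Sigma_{2n+1}Y_0$ works.

Let $x_1,\dots,x_m\in X$. By Corollary 3.2, the universal cover of $\langle\gamma_{x_1},\dots,\gamma_{x_m}\rangle$ is a toral cover. Let $p$ be the covering map, and lift $\gamma_{x_i}$ to a path $\delta_i$ from $0$ to a point $y_i$. The group $\langle\delta_1,\dots,\delta_m\rangle$ is a toral cover of dimension at most $n$. We work in this group, with its map $\rho$ onto $V$.

Put $y=\frac1m\sum y_i$. Choose a set $I$ of at most $n$ indices with $\sum_{i\in I}V(\delta_i)=V$. By Carathéodory's theorem, $\rho(y)$ is a convex combination of the $\rho(y_i)$ for $i$ in a set $I'$ of at most $n+1$ indices. Approximate the coefficients by rationals $q_i\in[0,1]$. For a close enough approximation, Lemma 3.3 gives
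$$y-\sum_{i\in I'}q_iy_i\in\sum_{i\in I}\mathcal C(\delta_i).$$
By (3.2) and torsion-freeness, $q_iy_i\in\mathcal Z(\delta_i)\subseteq\mathcal C(\delta_i)$. Since $p\,\mathcal C(\delta_i)=\mathcal C(\gamma_{x_i})$, we get $p(y)\in Y$. Finally, $x_1+\dots+x_m=m\,p(y)$. ∎

## 4. Smooth linearization

A *linearization* of a lattice $\theta$ in a toral cover $U$ is a locally definable homeomorphism $F:\mathcal O^n\to U$ with
$$F(0)=0,\qquad F(\xi+\lambda)=F(\xi)+\theta\lambda\quad(\lambda\in\mathbb Z^n).$$
If $\alpha\in GL_n(\mathbb Q)$ and $m\ge1$ makes $m\alpha$ integral, then
$$\xi\mapsto\tfrac1mF(m\alpha\xi)\quad\text{is a linearization of }\theta\alpha.\tag{4.1}$$

**Theorem 4.1.** *Every lattice in a toral cover has a linearization that is a $C^r$-diffeomorphism.*

We need a standard counting lemma.

**Lemma 4.2.** *For each definable family of sets $Y\subseteq M^N$ of dimension at most $d$, there is $c\in\mathbb N$ with the following property. If $k$ disjoint closed bounded intervals are chosen in each coordinate, then each $Y$ meets at most $ck^d$ of the resulting $k^N$ boxes.*

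*Proof.* Induct on $d$. Only finitely many hyperplanes $x_j=a$ meet $Y$ in dimension $d$. Enlarge the intervals slightly, keeping them disjoint, so that the $2Nk$ hyperplanes bounding the boxes meet $Y$ in dimension less than $d$. For $d=0$ this means that they miss $Y$.

A box meeting $Y$ either contains a connected component of $Y$ or meets one of these hyperplane sections. The number of components is uniformly bounded. By induction, the sections meet at most $2Nk\cdot c'k^{d-1}$ boxes. ∎

*Proof of Theorem 4.1.* Let $\theta$ be a lattice in $U$, with $n=\dim U\ge1$.

**Step 1: arcs that still span after shrinking.** We construct a flag $0=P_0\subsetneq\dots\subsetneq P_p=V$.

If $P_{i-1}\ne V$, some arc $\gamma$ has $V(\gamma)\not\subseteq P_{i-1}$. Indeed, some path has this property. Since $\ker\rho$ is open, we may delete small intervals around its endpoints and its finitely many non-$C^r$ points, and keep one of the remaining pieces. Among such arcs, choose $\gamma_i$ so that $P_i=P_{i-1}+V(\gamma_i)$ has least dimension.

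Call a closed subinterval $J$ of the domain of $\gamma_i$ *large* if $V(\gamma_i|_J)\not\subseteq P_{i-1}$. By minimality, every large $J$ satisfies
$$P_{i-1}+V(\gamma_i|_J)=P_i.\tag{4.2}$$

Every large interval contains two disjoint large intervals, and hence arbitrarily many. To see this, let $\bar\rho$ be $\rho$ modulo $P_{i-1}$, and choose $s<t$ in it with $v=\bar\rho(\gamma_i(t)-\gamma_i(s))\ne0$. By (3.2), $v/2\in\bar\rho\,\mathcal Z(\gamma_i|_{[s,t]})$. So $\bar\rho(\gamma_i(u)-\gamma_i(s))\notin\mathbb Zv$ for some $u\in(s,t)$. Then $[s,u]$ and $[u+\varepsilon,t]$ are large for small $\varepsilon>0$.

**Step 2: constant signs.** Take $n$ copies of each $\gamma_i$, indexed by pairs $j=(i,a)$ with $1\le a\le n$. Order the $N=pn$ indices. For each set $I=\{j_1<\dots<j_n\}$, consider the function
$$\Delta_I(t)=\det\big(\gamma'_{j_1}(t_{j_1}),\dots,\gamma'_{j_n}(t_{j_n})\big)$$
on the product of the $N$ domains.

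The boundaries of the sets $\{\Delta_I>0\}$ and $\{\Delta_I<0\}$ have dimension less than $N$. Choose $k$ disjoint large intervals in each coordinate. For large $k$, Lemma 4.2 gives a box missing all these boundaries. Restrict the arcs $\gamma_j$ to the sides of this box. Each $\Delta_I$ now has a constant sign $\varepsilon_I\in\{-1,0,1\}$.

Some $\varepsilon_I$ is nonzero. For fixed $a$, the arcs $\gamma_{(1,a)},\dots,\gamma_{(p,a)}$ generate $U$, by (4.2) and Lemma 3.3. Their derivatives therefore span $\mathfrak u$, since otherwise every sum of a fixed number of increments would range over a set of dimension less than $n$. So for $a=1,\dots,n$ in turn, we can choose a derivative of some $\gamma_{(i,a)}$ outside the span of the earlier choices.

**Step 3: integer linear forms with the same signs.** For row vectors $\ell_j$, let $\ell_I$ be the matrix with rows $\ell_j$, $j\in I$. The strict polynomial inequalities
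$$\varepsilon_I\det\ell_I>0\qquad\text{whenever }\varepsilon_I\ne0\tag{4.3}$$
have a solution over $M$, given by derivatives of the arcs. By Tarski's theorem they have a real solution. The solution set is open, so it contains a rational point at which every $\det\ell_I$ is nonzero. Clearing denominators, we take all $\ell_j$ integral.

**Step 4: adjusting the periods.** In the toral cover $U^n=\operatorname{Hom}(\mathbb Z^n,U)$, consider the arcs
$$\beta_j(t)=\gamma_j(t)\otimes\ell_j,\qquad\text{that is,}\qquad \beta_j(t)(\lambda)=\ell_j(\lambda)\gamma_j(t).$$
For each $i$, the forms $\ell_{(i,1)},\dots,\ell_{(i,n)}$ are a basis of $(\mathbb R^n)^*$. By (4.2) and induction on $i$, the span associated with $\boldsymbol\beta=(\beta_j)$ contains $P_i\otimes(\mathbb R^n)^*$. So it is all of $V^n$.

By Lemma 3.3, the set
$$\sum_j\int2\,d\beta_j+\mathcal C(\boldsymbol\beta)$$
contains the full preimage of a ball in $V^n$. It therefore contains a point of $(\theta\mathbb Q^n)^n$. This point has the form $\sum_j\int h_j\,d\beta_j$, with each $h_j$ taking values in $\{1,2,3\}$.

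Multiplying by a positive integer, we obtain strictly positive integer step functions $h_j$ such that, with $g_j=\int h_j\,d\gamma_j$,
$$\sum_j g_j\otimes\ell_j=\theta\alpha$$
for some integer matrix $\alpha$.

**Step 5: the map.** Since $h_j>0$, we can join $0$ to $g_j$ by concatenating translates of subarcs of $\gamma_j$, all traversed forwards. Lemma 2.4 gives $C^r$ maps $c_j:\mathcal O\to U$ with $c_j(0)=0$ and $c_j(u+1)=c_j(u)+g_j$. Each $c_j'(u)$ is a nonempty sum of positive multiples of values of $\gamma_j'$. Define
$$F(\xi)=\sum_jc_j(\ell_j\xi).$$
Then $F(\xi+\lambda)=F(\xi)+\theta\alpha\lambda$ for $\lambda\in\mathbb Z^n$. The Cauchy–Binet formula gives
$$\det dF(\xi)=\sum_I\det\big(c_j'(\ell_j\xi)\big)_{j\in I}\cdot\det\ell_I.$$
By multilinearity, the first factor has sign $\varepsilon_I$. By (4.3) all terms are nonnegative, and at least one is positive.

Lemma 2.3 shows that $F$ is a $C^r$-diffeomorphism and that $\alpha$ is nonsingular. So $F$ linearizes $\theta\alpha$. Apply (4.1) with $\alpha^{-1}$. ∎

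This already settles dimension four. The next section is needed only when $\Gamma$ acts nontrivially on $Z(G^0)^0$.

## 5. Equivariant linearization

Let a finite group $W$ act linearly on $\mathbb Z^n$, hence on $\mathcal O^n$. Let it also act by locally definable automorphisms on an $n$-dimensional toral cover $U$. Call an equivariant lattice *good* if it has an equivariant linearization.

**Theorem 5.1.** *Every equivariant lattice is good.*

We will shrink $U$ through a family of open subgroups until the group law is almost linear. Goodness will be a definable and locally constant property of the parameter.

For a map $E$ from a $W$-set to a toral cover with $W$-action, write
$$\operatorname{Av}E(x)=\frac1{|W|}\sum_{w\in W}w^{-1}E(wx).$$
This map is equivariant.

**Lemma 5.2.** *In a definable family $(A_s)$ of definable tori with $W$-action, each class under equivariant definable homeomorphism preserving $0$ is a definable set of parameters.*

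*Proof.* We first show that there are only countably many classes. Embed a torus $A$ as a closed bounded set, and let $q:A\to A/W$ be the definable quotient [vdD, Ch. 10]. Triangulate $A/W$ so that $q(0)$ is a vertex and $q$ is trivial over each open simplex $\sigma$.

Each of the finitely many continuous definable sections over $\sigma$ extends continuously to $\bar\sigma$. Indeed, let $y\in\bar\sigma$, and take small disjoint open neighbourhoods of the points of $q^{-1}(y)$. By definable compactness, their union contains the preimage of a ball around $y$. That ball meets $\sigma$ in a convex set, which the section maps into just one of the neighbourhoods. So the section has a limit at $y$.

On each open face, the extension is one of the sections over that face. The complex with its base vertex, the sets of sections, their restriction maps and the $W$-action form a finite combinatorial object. An isomorphism between two such objects gives an equivariant definable bijection preserving $0$. It is a homeomorphism on each closed lifted simplex, hence a homeomorphism. This proves countability.

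Now fix $s_0$ and a formula. Consider the statement that the formula, with some parameters, defines an equivariant bijection $A_{s_0}\to A_s$ preserving $0$, under which the operations of $A_s$ become continuous on $A_{s_0}$. This is a first-order condition on $s$. By uniqueness of the group manifold topology, it says exactly that the bijection is a homeomorphism.

Thus each of the countably many classes is a small union of definable sets. By saturation, finitely many of these sets cover the parameter space, so each class is definable. ∎

An equivariant lattice $\theta$ is good exactly when $U/\theta\mathbb Z^n$ is in the class of $\mathcal O^n/\mathbb Z^n$. Indeed, such a homeomorphism lifts to an equivariant linearization of $\theta\alpha$, for some $\alpha\in GL_n(\mathbb Z)$ commuting with $W$, and we can compose with $\alpha^{-1}$.

**Frames.** Let $U'\le U$ be an invariant subgroup that is itself an $n$-dimensional toral cover, with associated map $\rho'$. In this section, a *generating set* of $U'$ is definable, symmetric and $W$-invariant, and contains $0$.

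Put $Q_k=\{-k,\dots,k\}^n$. A *$k$-frame* is a generating set $B$ together with a homomorphism $\theta:\mathbb Z^n\to U'$ such that
$$\theta e_1,\dots,\theta e_n\in B,\qquad B+B\subseteq B+\theta Q_k.$$
These conditions are first-order. They give $\Sigma_mB\subseteq B+\theta Q_{mk}$. Applying $\rho'$, dividing by $m$ and letting $m\to\infty$, we obtain
$$\rho'(B)\subseteq\theta_{\mathbb R}([-k,k]^n).\tag{5.1}$$
So $\theta_{\mathbb R}$ is onto, and $\theta$ is a lattice in $U'$. Conversely, if $X$ is a generating set and $\theta$ is a lattice, Fact 2.1 shows that $(\Sigma_qX,\theta)$ is a $k$-frame for some $q,k$.

**Lemma 5.3.** *Let $(X_s,\theta_s)$ be a definable family, where $X_s$ is a generating set of such a subgroup $U_s$ and $\theta_s$ is an equivariant lattice in $U_s$. Then the set of $s$ for which $\theta_s$ is good is definable.*

*Proof.* By saturation, after a finite definable partition we may assume that all $(B_s,\theta_s)$ are $k$-frames, where $B_s=\Sigma_qX_s$ and $q,k$ are fixed. Then $B_s$ maps onto $U_s/\theta_s\mathbb Z^n$. By (5.1), $\theta_s\lambda\in\Sigma_3B_s$ implies $\lambda\in Q_{3k}$.

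So equality, addition and the $W$-action in the quotient are uniformly definable on representatives in $B_s$. By definable choice, the quotients form a definable family. Apply Lemma 5.2. ∎

**Lemma 5.4.** *If one equivariant lattice in a toral cover $U$ is good, then all are.*

*Proof.* We first show that goodness is locally constant among equivariant lattices. Fix one, $\theta$. Let $u=(u_i):U\to\mathcal O^n$ be the inverse of a $C^1$ linearization, given by Theorem 4.1. Its derivative is continuous and periodic, so its norm is bounded by an element of $M$.

Let $\theta'=\theta+\epsilon$ be a nearby equivariant lattice. Join $0$ to $\epsilon e_i$ by a straight segment in a fixed chart, and apply Lemma 2.4 to obtain $c_i$. The derivatives $c_i'$ tend uniformly to $0$ as $\epsilon\to0$. Put
$$E(x)=\sum_ic_i(u_i(x)),\qquad \Psi(x)=x+\operatorname{Av}E(x).$$
Then $\Psi$ is equivariant, fixes $0$, and satisfies $\Psi(x+\theta\lambda)=\Psi(x)+\theta'\lambda$. For small $\epsilon$ its derivative is everywhere invertible, so it is a diffeomorphism by Lemma 2.3. Hence $\theta$ is good if and only if $\theta'$ is.

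Now let $\theta_0$ be good and let $\theta_1$ be any equivariant lattice. By Lemma 3.3, there is a connected definable set $C\subseteq U$ containing the preimage of a ball around $0$. For large $m$, the set
$$\mathcal P=\{\theta_1+\operatorname{Av}\epsilon:\ \epsilon\in(\tfrac1mC)^n\}$$
consists of equivariant lattices. It is definable and connected. By Lemma 5.3 and local constancy, goodness is constant on $\mathcal P$.

Rational matrices commuting with $W$ are dense among the real ones commuting with $W$. Choose such an invertible $\alpha$ with $(\theta_0\alpha)_{\mathbb R}$ so close to $(\theta_1)_{\mathbb R}$ that $\theta_0\alpha-\theta_1\in(\frac1mC)^n$. This difference is equivariant, so $\theta_0\alpha\in\mathcal P$. By (4.1), $\theta_0\alpha$ is good. Hence so is $\theta_1$. ∎

*Proof of Theorem 5.1.* Let $\theta$ be an equivariant lattice in $U$. A representation of a finite group over a real closed field is defined over the real algebraic numbers. So we can identify $\mathfrak u$ with $M^n$ in such a way that $W$ acts by real matrices. Let $\varphi$ be a definable $C^1$ parametrization of a neighbourhood of $0$ in $U$, with $\varphi(0)=0$ and $d\varphi(0)=\mathrm{Id}$.

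**Step 1: the family.** Choose paths $\gamma_i:[0,1]\to U$ with $\gamma_i(u)=\varphi(ue_i)$ for small $u$ and $\gamma_i(1)=\theta e_i$. For $0<t\le1$, put
$$X_t=\bigcup_{w,i}\pm w\gamma_i([0,t]),\qquad U_t=\langle X_t\rangle.$$
By Corollary 3.2, $U_t$ is a toral cover. Write $\rho_t:U_t\to V_t$ for its associated map.

The map $(u_i)\mapsto\sum\gamma_i(u_i)$ has invertible derivative for small positive $u_i$. So $U_t$ has dimension $n$ and is open. Lemma 3.3 gives $U_1=U$.

The subgroup $U_t$ is locally constant in $t$. Indeed, for $t'$ close to $t$, all increments of the $w\gamma_i$ between $t$ and $t'$ lie in the open subgroup $U_{t/2}$.

**Step 2: the character $\chi_t$ of $W$ on $V_t$ is constant.** Fix $t_0$ and a $k$-frame $(\Sigma_qX_{t_0},\eta)$. There are only finitely many characters of degree $n$. Choose $m$ so that any two distinct ones differ somewhere by more than $2nk/m$. There are $a_{w,i}\in\mathbb Z^n$ such that, at $t=t_0$,
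$$(\Sigma_qX_t,\eta)\text{ is a }k\text{-frame},\qquad m\,w\eta e_i-\eta a_{w,i}\in\Sigma_qX_t\quad\text{for all }w,i.\tag{5.2}$$

The set of $t$ for which some $\eta$ satisfies (5.2) is definable. For such $t$, (5.1) shows that the matrix of $w$ in the basis $(\rho_t\eta e_i)$ is entrywise within $k/m$ of the matrix with columns $a_{w,i}/m$. Hence $\chi_t=\chi_{t_0}$.

There are only countably many sets of this form, so finitely many cover $(0,1]$. Thus $t\mapsto\chi_t$ has definable fibres. It is locally constant, hence constant. Its value is the character of $\mathbb Z^n$, since $U_1=U$.

**Step 3: goodness is constant.** By Step 2 there is an equivariant isomorphism $\mathbb R^n\to V_t$. Lifting its restriction to $\mathbb Z^n$ and averaging gives an equivariant lattice in $U_t$.

By saturation, finitely many pairs $(q,k)$ suffice to give, for every $t$, a $k$-frame $(\Sigma_qX_t,\theta_t)$ with $\theta_t$ equivariant. By definable choice, $\theta_t$ can be taken definable in $t$. Its goodness is a definable condition by Lemma 5.3, and depends only on $U_t$ by Lemma 5.4. So it is locally constant, hence constant. It remains to find a good lattice in a single $U_t$.

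**Step 4: small $t$.** By differentiability and saturation, choose $t>0$ so small that $\gamma_i(u)=\varphi(ue_i)$ on $[0,t]$ and, for all $x,y\in\mathcal O^n$:

- $\varphi(tx)$ is defined and $\operatorname{st}d\varphi(tx)=\mathrm{Id}$;
- $\varphi(tx)\pm\varphi(ty)=\varphi(tz)$ with $\operatorname{st}z=\operatorname{st}x\pm\operatorname{st}y$;
- $w\varphi(tx)=\varphi(tz)$ with $\operatorname{st}z=w\operatorname{st}x$, where $w$ acts as on $\mathfrak u$.

Then $\varphi(t\mathcal O^n)$ is an invariant subgroup containing $U_t$. The map $\varphi(tx)\mapsto\operatorname{st}x$ restricts to an equivariant homomorphism on $U_t$. It is bounded on definable sets and sends $\gamma_i(t)$ to $e_i$. So it induces an equivariant isomorphism $V_t\cong\mathbb R^n$.

By Step 2, the real matrices of $W$ on $\mathfrak u$ are therefore simultaneously conjugate to its matrices on $\mathbb Z^n$. Starting the construction again with a new basis of $\mathfrak u$, we may assume that they are equal.

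Apply Lemma 2.4 in $U_t$ to the arcs $u\mapsto\varphi(tue_i)$, $0\le u\le1$, to obtain maps $c_i$. Put $F_0(\xi)=\sum_ic_i(\xi_i)$ and $F=\operatorname{Av}F_0$. Then $\operatorname{st}(dF/t)=\mathrm{Id}$ everywhere. Also $F(\xi+\lambda)=F(\xi)+\eta\lambda$, where $\eta$ is the average of the homomorphism $e_i\mapsto\gamma_i(t)$.

Under the identification $V_t\cong\mathbb R^n$ we have $\eta_{\mathbb R}=\mathrm{Id}$, so $\eta$ is a lattice in $U_t$. By Lemma 2.3, $F$ is an equivariant linearization of $\eta$. ∎

## 6. Proof of Theorem A

### The abelian part

**Proposition 6.1.** *Let a finite group $W$ act by definable automorphisms on definable tori $A,A'$. Let $\psi:A/A^{00}\to A'/A'^{00}$ be an equivariant Lie isomorphism, $D\le A$ a finite subgroup, and $\Omega$ a neighbourhood of $0$ in $A'/A'^{00}$. There is an equivariant definable homeomorphism $f_A:A\to A'$ such that, for $a\in A$ and $d\in D$,*
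$$f_A(a+d)=f_A(a)+f_A(d),\qquad \tau'f_A(d)=\psi\tau(d),\qquad \tau'f_A(a)-\psi\tau(a)\in\Omega.$$
*If $W$ is trivial, $f_A$ can be chosen to be a $C^r$-diffeomorphism.*

*Proof.* Lift the actions to the universal covers $U,U'$, and lift $\psi$ to a linear isomorphism $V\to V'$. Choose corresponding bases of the two covering kernels. This gives equivariant lattices $\theta,\theta'$ and identifies both $V$ and $V'$ with $\mathbb R^n$.

Take linearizations $F,F'$ from Theorem 5.1, or from Theorem 4.1 if $W$ is trivial. Put $\Phi=F'\circ F^{-1}$. The function $\rho'\Phi-\rho$ is periodic and bounded on definable sets, so its norm is bounded by a real number $R$.

The map $\Phi_m(x)=\frac1m\Phi(mx)$ is equivariant, fixes $0$, and satisfies
$$\|\rho'\Phi_m-\rho\|\le R/m,\qquad \Phi_m(x+\theta\lambda)=\Phi_m(x)+\theta'\lambda\quad(\lambda\in\tfrac1m\mathbb Z^n).$$
For a large multiple $m$ of $|D|$, it induces the required map. ∎

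### The general case

Put $A=Z(G^0)^0$ and $S=[G^0,G^0]$, and define $A',S'$ similarly. We use the following known facts.

- **(a)** $G^{00}$ is divisible and torsion-free, $\dim\tau(G)=\dim G$, and $\tau(G^0)$ is the identity component of $\tau(G)$. For definable $H\le G$, we have $H^{00}=H\cap G^{00}$ ([BOPP], [HPP1], [Be]).
- **(b)** $S$ is definable, connected and semisimple, $G^0=AS$, and $A\cap S$ is finite [HPP2]. Also $G^{00}=A^{00}S^{00}$, and $\tau(A)$ and $\tau(S)$ are the connected centre and the derived group of $\tau(G^0)$ [BM, §10].
- **(c)** For connected, definably compact semisimple groups, every isomorphism of Lie quotients lifts to a definable isomorphism [BM, Theorem 8.5].
- **(d)** For a compact real linear algebraic group $K$, the Lie quotient of $K(M)$ is $K$, via the standard part map [Pi2].

**Step 1: there is a definable $H\supseteq\Gamma S$ with $H^0=S$ and $G=AH$.**

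Let $\bar G=G/S$, and let $T$ be the torsion subgroup of the divisible abelian group $\bar G^0$. Then $\bar G^0/T$ is a $\mathbb Q$-vector space, normal and of finite index in $\bar G/T$.

The first and second cohomology of a finite group with coefficients in a $\mathbb Q$-vector space vanish. So $\bar G^0/T$ has a complement, which can be conjugated to contain the image of $\Gamma$. Its preimage in $\bar G$ is locally finite and meets every component. Inside this preimage, the image of $\Gamma$ and representatives of the components generate a finite group. Let $H$ be the preimage of that finite group in $G$.

**Step 2: there is a definable $H'\le G'$ with $H'^0=S'$ and $\tau'(H')=\psi\tau(H)$.**

The group $\tau'^{-1}(\psi\tau H)/S'$ contains $G'^{00}S'/S'\cong A'^{00}$ as a normal subgroup of finite index. This subgroup is a $\mathbb Q$-vector space, so it has a finite complement $H'/S'$. The group $H'$ has the required properties, and $G'=A'H'$.

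**Step 3: $\psi$ lifts to a definable isomorphism $f_H:H\to H'$.**

Regard $K=\tau(S)$ as a compact real linear algebraic group, with Lie algebra $\mathfrak k$. By (c) and (d), identify $S$ with $K(M)$ so that $\tau|_S=\operatorname{st}$. Let $H_{\mathbb R}$ consist of the elements of $H$ whose adjoint action on $\mathfrak k\otimes M$ has a real matrix.

Since $\mathfrak k$ is compact semisimple, $\operatorname{Ad}K$ has finite index in $\operatorname{Aut}(\mathfrak k)$. By transfer, the same real coset representatives work over $M$. Hence $H=SH_{\mathbb R}$. On $S$, the map $\operatorname{Ad}$ is semialgebraic over $\mathbb R$ with finite fibres, so $S\cap H_{\mathbb R}=K$. As $H^{00}=S^{00}$, it follows that $\tau:H_{\mathbb R}\to\tau(H)$ is an isomorphism.

For $h\in H_{\mathbb R}$, conjugation by $\tau(h)$ is a continuous, hence algebraic, automorphism of $K$. Its extension to $K(M)$ agrees with conjugation by $h$ on a definable subgroup containing $K$. By (a), that subgroup has full dimension, so it equals $S$. Therefore
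$$H\cong\big(K(M)\rtimes\tau(H)\big)\big/\{(k^{-1},k):k\in K\},$$
with the action given by these algebraic extensions.

The same description holds for $H'$, using $\psi^{-1}\tau'$ in place of $\tau$. We obtain an isomorphism $f_H$ with $\tau'f_H=\psi\tau|_H$. It is definable on the finite-index subgroup $S$, hence definable.

**Step 4: gluing.**

The finite group $W=H/S$ acts by conjugation on $A$, and on $A'$ through $f_H$. By (a) and (b), $\psi$ restricts to an equivariant isomorphism of their Lie quotients. Apply Proposition 6.1 with the finite group $D=A\cap H$ and the neighbourhood $\Omega\cap\tau'(A')$.

For $d\in D$, the elements $f_A(d)$ and $f_H(d)$ have finite order and the same image under $\tau'$. Thus $f_H(d)\in G'^0$, so it commutes with $f_A(d)\in A'$. Their quotient is a torsion element of $G'^{00}$, so they are equal. In particular, $f_H$ embeds $D$ in $D'=A'\cap H'$. By symmetry $|D'|\le|D|$, so $f_H(D)=D'$.

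Multiplication $A\times H\to G$ is a surjective local diffeomorphism, with fibres $\{(ad^{-1},dh):d\in D\}$. The same holds for $G'$. The map $f_A\times f_H$ carries fibres onto fibres, so
$$f(ah)=f_A(a)f_H(h)$$
defines a definable homeomorphism $G\to G'$.

Properties (2) and (3), and right equivariance, follow directly from the formula. For $k\in H$, equivariance of $f_A$ gives
$$f(kah)=f_A(kak^{-1})f_H(k)f_H(h)=f_H(k)f_A(a)f_H(h)=f(k)f(ah).\tag{6.1}$$
This proves (1).

Finally, suppose $\Gamma$ centralizes $A$. Use instead the $C^r$ map $f_A$ given by Proposition 6.1 with trivial $W$. Then $f$ is a $C^r$-diffeomorphism, and only (6.1) needs checking, for $k\in\Gamma S$.

Such a $k$ centralizes $A$, so $f_H(k)$ acts trivially on $A'/A'^{00}$. The image of the endomorphism $a'\mapsto[f_H(k),a']$ is then a definable subgroup of $A'^{00}$. By (a), it is zero-dimensional and torsion-free, hence trivial. So $f_H(k)$ centralizes $A'$, and (6.1) holds. ∎

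## 7. Exact lifting is impossible

Let $M$ be a pure real closed field, and let $b>\mathbb N$. Consider
$$G=\mathcal O/\mathbb Z,\qquad G'=\Big(\bigcup_m[b^{-m},b^m]\Big)\Big/b^{\mathbb Z},$$
the latter under multiplication. Represent these groups on $[0,1)$ and $[1,b)$. Both have the circle as Lie quotient. The positive units of $\mathcal O$ form a subgroup contained in $[b^{-1},b]$. So by Fact 2.1, $\tau'(y)$ depends only on the archimedean class of $y$.

A definable function $f:[0,1)\to[1,b)$ satisfies a nontrivial polynomial equation $\sum_jp_j(x)f(x)^j=0$. For all but finitely many rational $x$, each nonzero $p_j$ takes a value in the archimedean class of its coefficient of largest absolute value. Two nonzero terms of the equation must have the same class. Hence the values $f(x)$, for rational $x$, lie in finitely many classes.

Thus $\tau'f$ has finite image on $\mathbb Q\cap[0,1)$, whereas $\psi\tau$ is injective there. No definable map satisfies $\tau'f=\psi\tau$, so the approximation in Theorem A(3) cannot be replaced by equality.
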